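\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\detp}{\operatorname{det}_+}
\newcommand{\sump}{\sideset{}{'}\sum}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}

\title{Local maxima of shot noise fields in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the local maxima of a shot noise field on $\R^d$ with intensity $\lambda$ and Gaussian kernel of width $\sigma$, as $d$ goes to infinity. There is a sharp transition in the parameter $\alpha=2\pi e\sigma^2\lambda^{2/d}$. For $\alpha\le1$, the mean number of local maxima per source tends to one. For every $\alpha>1$, it is of order $d^{d/2}e^{O(d)}$, and we determine the exponential factor. This factor agrees with the Gaussian Rice formula exactly when $\alpha\ge2$, and it solves an explicit variational problem when $1<\alpha<2$. Thus the heat equation, which cannot create extrema on the line, multiplies the number of local maxima of a typical high-dimensional configuration by a superexponential factor.
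\end{abstract}

\section{Introduction}

The object of this work is the \textit{shot noise field}
\begin{equation}\label{model}
X(t)=\sum_i g_\sigma(t-\tau_i),\qquad g_\sigma(t)=(2\pi\sigma^2)^{-d/2}e^{-|t|^2/2\sigma^2},\qquad t\in\R^d,
\end{equation}
whose \textit{sources} $\{\tau_i\}$ form a stationary Poisson point process of intensity $\lambda>0$. As a function of $\sigma^2$, it solves the heat equation. It is also the local model for a Gaussian kernel density estimator. We write $\rho_d(\lambda,\sigma)$ for the mean number of its local maxima per unit volume. A change of scale shows that
\[
\rho_d(\lambda,\sigma)=\lambda N_d(\alpha),\qquad\mbox{where }\alpha=2\pi e\sigma^2\lambda^{2/d},
\]
for some function $N_d$. By the ergodic theorem, $N_d(\alpha)$ is also the almost sure limit of the number of local maxima per source in a large cube.

The case $d=1$ was studied by Bierm\'e and Desolneux \cite{BD}. Under an integrability assumption, they proved that $N_1$ is decreasing, with limit $1$ at $0$, and they exhibited a Gaussian regime at high intensity. Their proof of monotonicity rests on the fact that Gaussian smoothing creates no extrema on the line. This fact is false for $d\ge2$. In Duistermaat's example \cite{CW}, three Gaussian kernels have four local maxima, and Edelsbrunner, Fasy and Rote \cite{EFR} built configurations with superlinearly many. We refer to \cite{AEH,AR,Okuno} for worst-case bounds and finiteness results. These works leave open whether the additional maxima, known as \textit{ghost modes}, matter for typical configurations. For random sources, the number of modes has been estimated in fixed dimension by Gaussian approximation \cite{KM,GRS}, and Kac--Rice formulas for shot noise fields can be found in \cite{AAL}.

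In high dimension, exponential asymptotics for the number of local maxima are known for isotropic Gaussian fields, through random matrix theory \cite{Fyodorov,BrayDean,ABC}. The method has been extended to some non-Gaussian sums of $O(d)$ functions of Gaussian projections \cite{MBB,LF}. The field \eqref{model} is of another kind, since up to exponentially many sources contribute at each point, with very unequal weights. For kernel estimators built on exponentially many samples, Biroli and M\'ezard \cite{BM} found two transitions in the law of the value at \textit{one} point, which are those of sums of random exponentials \cite{BBM}. For the related dense associative memories, Lucibello and M\'ezard \cite{LM} determined when the stored points can be retrieved. To our knowledge, the total number of local maxima has not been determined for any of these Gaussian kernel models.

Our aim is to determine it for \eqref{model}. We prove (Theorems \ref{small} and \ref{large}) that, as $d\to\infty$,
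\[
N_d(\alpha)=
\begin{cases}
1+o(1)&\mbox{if }0<\alpha\le1,\\[2pt]
(d/\alpha)^{d/2}\,e^{d\Theta(\alpha)+o(d)}&\mbox{if }1<\alpha<2,\\[2pt]
\bigl(d/(2e^2\alpha)\bigr)^{d/2}\,e^{o(d)}&\mbox{if }\alpha\ge2,
\end{cases}
\]
where $\Theta$ is the finite function defined in \eqref{Theta}. The last line is the Gaussian value, and the second one is exponentially smaller than the Gaussian value. So ghost modes are negligible up to $\alpha=1$, and beyond it they outnumber the sources by a factor $d^{d/2+o(d)}$. The critical value $\alpha=1$ is also Poltyrev's threshold for recovering a point of a Poisson process after a Gaussian displacement of width $\sigma$ \cite{Poltyrev,AB}.

The plan is the following. In Section \ref{secKR}, we bound $\rho_d$ by Kac--Rice integrals in which the distances to the sources are frozen. Section \ref{secHess} studies the Hessian given that the gradient vanishes. There we replace Gaussian regression by a change of variables on random polygons. Section \ref{secSmall} treats the case $\alpha\le1$. In Section \ref{secLarge}, we average over the distances to obtain the case $\alpha>1$, and we draw the consequences for the heat equation. Three technical proofs are given in the Appendix.

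\section{Local maxima of smooth shot noise fields}\label{secKR}

After a change of scale and a multiplication by a constant, we may assume that
\[
X(t)=\sum_ie^{-|t-\tau_i|^2/2},\qquad\lambda=\Bigl(\frac{\alpha}{2\pi e}\Bigr)^{d/2}.
\]
We write $\rho=\lambda N_d(\alpha)$. Throughout, $d$ is large enough and $\alpha$ is bounded away from $0$. The letters $C$ and $c$ denote positive constants, independent of $d$, that may change from line to line.

\begin{notation}
We write $\tau_i=r_i\theta_i$, with $r_1<r_2<\cdots$. The directions $\theta_i$ are i.i.d., uniform on the unit sphere and independent of the radii. We denote by $\E_\theta$ the expectation given the radii. We set
\[
u_i=r_i^2/d,\qquad w_i=e^{-r_i^2/2},\qquad b_i=w_ir_i,\qquad c_i=w_ir_i^2,\qquad s^2=\sum_ib_i^2 .
\]
Then $G=\nabla X(0)$ and $A=-\nabla^2X(0)$ are given by
\begin{equation}\label{GA}
G=\sum_ib_i\theta_i,\qquad A=\sum_i(w_i\Id-c_i\theta_i\theta_i^\top)=T\,\Id-W(\theta),
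\end{equation}
where
\[
T=\sum_iw_i(1-u_i),\qquad W(\theta)=\sum_ic_i(\theta_i\theta_i^\top-\Id/d).
\]
Finally, $Y^{-1/2}$ is the third largest of the $b_i$. Note that $b_i\le1$, $Y\ge1$ and $s^{-2}\le Y$.
\end{notation}

The mean number of sources with $u_i\le u$ is $nu^{d/2}$, where $n\sim\alpha^{d/2}/\sqrt{\pi d}$ by Stirling's formula. By differentiating in $u$, one checks that
\begin{equation}\label{meanT}
\E\sum_iw_i(1-u_i)\ind_{u_i\le u}=nu^{d/2}e^{-du/2}\ge0,\qquad\mbox{and so}\quad\E T=0.
\end{equation}
We will use Mecke's formula, the exponential formula $\E\exp\sum_if(\tau_i)=\exp\E\sum_i(e^{f(\tau_i)}-1)$, and its consequence
\begin{equation}\label{chernoff}
\Prob\Bigl(\sum_if(\tau_i)\ge x\Bigr)\le\exp\Bigl(-\xi x+(e^\xi-1)\,\E\sum_if(\tau_i)\Bigr)\qquad\mbox{for }0\le f\le1,\ \xi>0.
\end{equation}

\subsection{Existence of a bounded density for the gradient}

Let $\mathcal M(V)$ be the essential supremum of the density of a random vector $V$. Bobkov and Chistyakov (\cite{BC}, Theorem 1) proved that independent random vectors $V_j$ of $\R^k$ satisfy
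\begin{equation}\label{BCineq}
\mathcal M(V_1+\cdots+V_m)^{-2/k}\ge e^{-1}\sum_j\mathcal M(V_j)^{-2/k}.
\end{equation}
The terms of $G$ have no density, but we can apply this inequality to their projections.

\begin{lemma}\label{density}
Fix the radii. If $J_1,J_2,J_3$ are disjoint nonempty sets of indices and $s_j^2=\sum_{i\in J_j}b_i^2$, then
\[
\mathcal M(G)\le(Cd)^{d/2}s_1^{-(d-2)}s_2^{-1}s_3^{-1}.
\]
This holds for any positive summable sequence $(b_i)$. For the shot noise field, it implies that $\mathcal M(G)\le(Cd)^{d/2}Ys^{-d}$.
\end{lemma}

\begin{proof}
Write $\sum_{J_j}b_i\theta_i=R_j\vartheta_j$, with $\vartheta_j$ uniform on the sphere and independent of $R_j\ge0$. The projection of a uniform direction on $\R^{d-2}$ is uniform in the unit ball, whose volume we denote by $v_{d-2}$. Hence the projection of $R_j\vartheta_j$ has $\mathcal M=\E(R_j^{2-d})/v_{d-2}$, and that of $b_i\theta_i$ has $\mathcal M=b_i^{2-d}/v_{d-2}$. By \eqref{BCineq}, applied to partial sums, $\E(R_j^{2-d})\le(\sqrt e/s_j)^{d-2}$. In particular $\E(R_j^{-1})\le\sqrt e/s_j$.

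Now fix the $R_j$. The variable $x=\vartheta_1\cdot\vartheta_2$ has density at most $\sqrt d\,(1-x^2)^{(d-3)/2}$. The norm $R$ of $R_1\vartheta_1+R_2\vartheta_2$ satisfies $R^2=R_1^2+R_2^2+2R_1R_2x\ge R_1^2(1-x^2)$. So the density of this vector at a point of norm $R$ is at most
\[
\frac{\sqrt d\,(R/R_1)^{d-3}}{dv_dR^{d-1}}\cdot\frac{R}{R_1R_2}\le\frac{(Cd)^{d/2}}{R_1^{d-2}R_2R}.
\]
By Newton's theorem, $\E|v-R_3\vartheta_3|^{2-d}\le R_3^{2-d}$ for all $v\in\R^d$, whence $\E|v-R_3\vartheta_3|^{-1}\le1/R_3$. Convolving and averaging over the $R_j$ gives the first bound.

If $s^2\ge12$, then, since $b_i\le1$, we can choose the three sets with $s_j^2\ge s^2/4$. If $s^2<12$, we let $J_2$ and $J_3$ consist of the indices of the second and third largest $b_i$, and $J_1$ of all the others. Then $s_1^2\ge s^2/3$ and $s^2/(s_2s_3)\le12Y$. In both cases the second bound follows.
\end{proof}

\subsection{Mean number of local maxima for given radii}

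Let $\detp A=\det A$ if $A$ is positive definite, and $\detp A=0$ otherwise. Let $B_\eps$ be the centered ball of radius $\eps$. We define two functions of the radii,
\[
\Lambda^+=\limsup_{\eps\to0}\frac{\E_\theta(\detp A;\,|G|<\eps)}{|B_\eps|},\qquad
\Lambda^-=\sup_{\delta>0}\,\liminf_{\eps\to0}\frac{\E_\theta(\det A;\,A\ge\delta\Id,\,|G|<\eps)}{|B_\eps|}.
\]
They do not change when all the weights $w_i$, and with them $b_i$, $c_i$, $s$ and $T$, are multiplied by the same constant. Since $\tr A=dT$, we have $\detp A\le T_+^d$. Lemma \ref{density} then gives
\begin{equation}\label{crude}
\Lambda^+\le(Cd)^{d/2}\,Y\,(T_+/s)^d .
\end{equation}
The next lemma allows us to discard very unlikely events.

\begin{lemma}\label{rough}
We have $\E(Y^{d+2})<\infty$, and $\Prob(Y>e^{C_0d})\le e^{-2^{d-2}}$ for some constant $C_0$. Moreover, for every event $E$,
\[
\E(\Lambda^+;E)\le e^{Cd^2}(1+n)^d\,\Prob(E)^{1/2}.
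\]
\end{lemma}

\begin{proof}
Let $u'$ be the third smallest of the $u_i$ that exceed $1$. Then $Y\le e^{du'}$ and $u'=(1+\Gamma/n)^{2/d}\le C(1+\Gamma)^{2/d}$, where $\Gamma$ is a sum of three independent standard exponential variables. By distinguishing whether $1+\Gamma\le2^d$ or not, we obtain the bound on the tail of $Y$ and $\E e^{(d+2)du'}\le e^{Cd^2}$. Next, $T$ is at most the number $k$ of sources with $u_i<1$. This number is independent of $u'$, and $\E(k^{2d})\le(n+2d)^{2d}$. By \eqref{crude}, $\E((\Lambda^+)^2)\le e^{Cd^2}(1+n)^{2d}$, and we conclude by the Cauchy--Schwarz inequality.
\end{proof}

In particular, the unconditional law of $G$ has a bounded density. By Bulinskaya's lemma (\cite{AW}, Proposition 6.5), $X$ has almost surely no degenerate critical point. Let us set
\[
\varphi(r)=(2+r)^3e^{r-r^2/2},\qquad\Phi(t)=\sum_i\varphi(|t-\tau_i|).
\]
On the unit ball centered at $t$, the derivatives of order at most three of the $i$th term of $X$ have norm at most $\varphi(|t-\tau_i|)$. The function $\Phi$ is almost surely continuous. We call \textit{radii seen from $t$} the ordered distances $|t-\tau_i|$, and we define $A(t)$ and $Y(t)$ by placing the origin at $t$.

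\begin{proposition}\label{KR}
We have $\E\Lambda^-\le\rho\le\E\Lambda^+$. More generally, let $O$ be a condition on the radii such that the set of points $t$ from which it is seen to hold is almost surely open. Then the mean number per unit volume of local maxima in this set is at most $\E(\Lambda^+;O)$.
\end{proposition}

\begin{proof}
Let $O_M$ be the open set of points of $(0,1)^d$ at which $O$ holds, $\Phi<M$ and $Y<M$. Near a local maximum, $\nabla X$ is a diffeomorphism. So the number of local maxima in $O_M$ is at most
\[
\liminf_{\eps\to0}\frac1{|B_\eps|}\int_{O_M}\detp A(t)\,\ind_{|\nabla X(t)|<\eps}\,dt.
\]
We take expectations, using Fatou's lemma and stationarity. On $\{\Phi(0)<M,Y<M\}$, the ratio defining $\Lambda^+$ is bounded uniformly in $\eps$, by Lemma \ref{density}. The reverse Fatou lemma thus gives the bound $\E(\Lambda^+;O)$, and we let $M\to\infty$.

Conversely, let $O'_M$ be the set of points of $(0,1)^d$ at which $A\ge\Id/M$ and $\Phi<M$. If $t\in O'_M$, then $A\ge\Id/(2M)$ within distance $1/(2M^2)$ of $t$. If moreover $|\nabla X(t)|<\eps$, with $\eps$ small in terms of $M$, there is a local maximum $t^*$ within distance $4M\eps$ of $t$, and $\nabla X$ is injective on the ball of center $t^*$ and radius $4M\eps$. Hence $|B_\eps|^{-1}\int_{O'_M}\det A(t)\ind_{|\nabla X(t)|<\eps}\,dt$ is at most the number of local maxima within distance $4M\eps$ of the cube. We take expectations, let $\eps\to0$ using Fatou's lemma, and then let $M\to\infty$.
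\end{proof}

\section{The Hessian at a critical point}\label{secHess}

In this section only the directions are random. For each $d$ we are given two positive summable sequences $(a_i)$ and $(c_i)$, finite or not, such that
\begin{equation}\tag{A}\label{A}
\sum_ia_i^2=1,\qquad\max_ia_i\le C/\sqrt d,\qquad\sum_ic_i^2\le Cd,\qquad\max_ic_i\le C .
\end{equation}
In the applications, $a_i$ is proportional to $b_i$.

\subsection{Conditioning by a change of variables}

The gradient vanishes when the polygon with edges $a_i\theta_i$ is closed. Cantarella, Chapman, Reiter and Shonkwiler \cite{CCRS} close a polygon by recentering its directions at their geometric median. We use a variant of their map, and we estimate its Jacobian. For $|\eta|\le2$, let
\[
\theta_i^\eta=\frac{\theta_i-a_i\eta}{|\theta_i-a_i\eta|},\qquad\eta_0=\sum_ia_i\theta_i,\qquad
\mathcal N=\{\eta:\ |\eta|\le2,\ |\eta-\eta_0|\le d^{-1/4}\}.
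\]

\begin{proposition}\label{closure}
Assume \eqref{A}. Uniformly over measurable sets $\mathcal E$ of sequences of directions, balls $B\subset\R^d$ and $\eps\le1/d$,
\begin{align}
\Prob(\theta\in\mathcal E,\ \eta_0\in B)&\le|B|\Bigl(\frac d{2\pi}\Bigr)^{d/2}e^{o(d)}\Bigl(\Prob(\theta^\eta\in\mathcal E\mbox{ for some }|\eta|\le2)+e^{-cd^2}\Bigr),\label{clup}\\
\Prob(\theta\in\mathcal E,\ \eta_0\in B_\eps)&\ge|B_\eps|\Bigl(\frac d{2\pi}\Bigr)^{d/2}e^{-o(d)}\Bigl(\Prob(\theta^\eta\in\mathcal E\mbox{ for all }\eta\in\mathcal N)-o(1)\Bigr).\label{cllow}
\end{align}
\end{proposition}

\begin{proof}
Let $l_i=|\theta_i-a_i\eta|$, $P(\eta)=\sum_ia_i\theta_i^\eta$ and $Q(\theta)=\sum_ia_i^2\theta_i\theta_i^\top$. Then
\[
-DP(\eta)=\sum_i\frac{a_i^2}{l_i}\bigl(\Id-\theta_i^\eta(\theta_i^\eta)^\top\bigr),\qquad
|\det DP(\eta)|=e^{O(\sqrt d)}\det(\Id-Q(\theta^\eta)).
\]
The matrix $-DP$ is positive definite unless all the $\theta_i$ lie in a plane. So $P$ is almost surely injective on $\{|\eta|\le2\}$.

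Fix $\eta$, and put $x=a_i\eta$ and $k=x\cdot\theta_i^\eta$. From $|x+l_i\theta_i^\eta|=1$ we get $l_i=\sqrt{1-|x|^2+k^2}-k$, so that $\log l_i=-|x|^2/2-k+O(|x|^3)$. By the solid angle formula, the density of $\theta_i^\eta$ with respect to the uniform law is $l_i^{d-1}(1-|x|^2+k^2)^{-1/2}$. The product of these densities converges, and $\sum_ia_i^3\le C/\sqrt d$. Thus the density of $\theta^\eta$ at a sequence $\theta'$ is
\[
\exp\Bigl(-(d-1)\Bigl(\frac{|\eta|^2}2+\eta\cdot\sum_ia_i\theta_i'\Bigr)+O(\sqrt d)\Bigr).
\]
By Fubini's theorem, the quantity
\[
\mathcal I=\E\int_{|\eta|\le2}\ind_{\theta^\eta\in\mathcal E,\,P(\eta)\in B}\,|\det DP(\eta)|\,d\eta
\]
therefore satisfies
\begin{equation}\label{twoways}
\mathcal I=e^{O(\sqrt d)}\,\E\Bigl(\det(\Id-Q(\theta))\int_{|\eta|\le2}e^{-(d-1)(|\eta|^2/2+\eta\cdot\eta_0)}\,d\eta\,;\ \theta\in\mathcal E,\ \eta_0\in B\Bigr).
\end{equation}
The inner integral is always at least $c(2\pi/d)^{d/2}$, by the symmetry $\eta\mapsto-\eta$. It is at most $C(2\pi/d)^{d/2}$ when $|\eta_0|\le1/d$.

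Since $P$ is injective, $\mathcal I\le|B|\,\Prob(\theta^\eta\in\mathcal E\mbox{ for some }\eta)$. If $\|Q\|\le3/4$, then $\det(\Id-Q)\ge e^{-2\tr Q}=e^{-2}$. This proves \eqref{clup} on $\{\|Q\|\le3/4\}$. To treat the complement, choose a set $J$ with $1/2\le\sum_Ja_i^2\le3/5$, and let $Q_J$ be the corresponding part of $Q$. If $\|Q\|>3/4$, then $\|Q_J\|>1/4$. We have
\begin{equation}\label{Qsmall}
\E\tr Q^2\le\sum_ia_i^4+1/d\le C/d,
\end{equation}
and $\|Q_J\|$ is $C/\sqrt d$-Lipschitz for the distance $(\sum_i|\theta_i-\theta_i'|^2)^{1/2}$. Recall that a function $f$ that is $\Delta$-Lipschitz for this distance satisfies, whatever the number of spheres,
\begin{equation}\label{conc}
\Prob(|f-\E f|>x)\le2e^{-cdx^2/\Delta^2}
\end{equation}
(see \cite{Ledoux}, Chapters 2 and 5). Hence $\Prob(\|Q_J\|>1/4)\le e^{-cd^2}$. Given $(\theta_i)_{i\in J}$, the density of $\eta_0$ is at most $(Cd)^{d/2}$, by Lemma \ref{density} applied to three parts of the complement of $J$, each with $\sum a_i^2\ge1/10$. This proves \eqref{clup}.

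Finally, a Taylor expansion gives $P(\eta)=\eta_0-\eta+Q(\theta)\eta+O(d^{-1/2})$. We also have $|\eta_0|\to1$ in probability. By \eqref{Qsmall}, with probability tending to one, $\mathcal N$ is a ball which is mapped into itself by $\eta\mapsto\eta+P(\eta)-v$, for every $|v|\le1/d$. By Brouwer's theorem, $P(\mathcal N)$ then contains $B_\eps$. So for $B=B_\eps$ we have $\mathcal I\ge|B_\eps|(\Prob(\theta^\eta\in\mathcal E\mbox{ for all }\eta\in\mathcal N)-o(1))$. As $\det(\Id-Q)\le1$, \eqref{cllow} follows from \eqref{twoways}.
\end{proof}

\subsection{Spectrum and determinant}

We now describe the spectrum of $W(\theta^\eta)$. The number of relevant terms may be of order $d$ or much larger. The limit law thus ranges from the laws of Marchenko and Pastur \cite{MP} to the semicircle law, as in the matrix models of \cite{BG}. For $0\le y<1$, let
\[
L(y)=\frac y{1-y}+\log(1-y)=\sum_{k\ge2}\Bigl(1-\frac1k\Bigr)y^k,\qquad\mbox{so that }\ 0\le L(y)\le\frac{y^2}{1-y}.
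\]
All integrands below are extended by continuity at $0$. The next two lemmas are proved in the Appendix.

\begin{lemma}\label{bulk}
Assume \eqref{A}. From any sequence of dimensions one can extract a subsequence along which $d^{-1}\sum_ic_i^2\delta_{c_i}$ converges weakly to a measure $\kappa$, and the following holds for some probability measure $\omega$. For every Lipschitz function $f$ and every $\eps>0$, there is $c>0$ such that
\begin{equation}\label{bulkconc}
\Prob\Bigl(\sup_{|\eta|\le2}\Bigl|\frac1d\tr f(W(\theta^\eta))-\int f\,d\omega\Bigr|>\eps\Bigr)\le e^{-cd^2}.
\end{equation}
If $t>\sup\operatorname{supp}\omega$ and $z=z(t)=\int(t-x)^{-1}\omega(dx)$, then $zv<1$ for all $v\in\operatorname{supp}\kappa$, and
\begin{gather}
zt=1+\int\frac{z^2}{1-zv}\,\kappa(dv),\qquad\int\frac{z^2}{(1-zv)^2}\,\kappa(dv)\le1,\label{Rtrans}\\
\int\log(t-x)\,\omega(dx)=-\log z+\int\frac{L(zv)}{v^2}\,\kappa(dv).\label{logpot}
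\end{gather}
\end{lemma}

\begin{lemma}\label{edge}
Assume \eqref{A}, and that $c_i\le1-\delta$ for some fixed $\delta>0$. Then, for every $\eps>0$, with probability tending to one,
\[
\forall\eta\in\mathcal N\qquad W(\theta^\eta)\le\Bigl(1+\frac1d\sum_i\frac{c_i^2}{1-c_i}+\eps\Bigr)\Id .
\]
\end{lemma}

They give a lower bound for $\Lambda^-$, which will turn out to be sharp.

\begin{proposition}\label{lowerdet}
Fix $\delta>0$. For each $d$, consider a sequence of radii, with weights multiplied by some constant. Assume that $a_i=b_i/s$ and $c_i$ satisfy \eqref{A}, and that
\[
c_i\le1-\delta,\qquad\frac1d\sum_i\frac{c_i^2}{(1-c_i)^2}\le1+o(1),\qquad T\ge1+\frac1d\sum_i\frac{c_i^2}{1-c_i}+\delta .
\]
Then
\[
\Lambda^-\ge\Bigl(\frac d{2\pi s^2}\Bigr)^{d/2}\exp\Bigl(\sum_iL(c_i)-o(d)\Bigr).
\]
\end{proposition}

\begin{proof}
It is enough to argue along a subsequence as in Lemma \ref{bulk}. Let $\chi(z)=1/z+\int z(1-zv)^{-1}\kappa(dv)$ and $t_0=\chi(1)$. By Lemma \ref{edge} and \eqref{bulkconc}, $\omega$ is supported in $(-\infty,t_0]$. Fix $t\in(t_0,t_0+\delta)$ and $\eps>0$, and let $\mathcal E$ be the set on which
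\[
W\le\frac{t+t_0}2\,\Id\qquad\mbox{and}\qquad\frac1d\log\det(t\,\Id-W)\ge\int\log(t-x)\,\omega(dx)-\eps.
\]
By the two lemmas, the probability on the right-hand side of \eqref{cllow} tends to one. On $\mathcal E$ we have $A\ge t\,\Id-W\ge\frac12(t-t_0)\Id$. Therefore
\[
\Lambda^-\ge\Bigl(\frac d{2\pi s^2}\Bigr)^{d/2}\exp\Bigl(d\int\log(t-x)\,\omega(dx)-\eps d-o(d)\Bigr).
\]
The function $\chi$ is strictly convex. We have $\chi'(1)\le0$ by assumption, while $\chi(z(t))=t$ and $\chi'(z(t))\le0$ by \eqref{Rtrans}. Hence $z(t)\uparrow1$ as $t\downarrow t_0$, and \eqref{logpot} gives the result.
\end{proof}

\section{Small widths: one maximum per source}\label{secSmall}

When $\alpha\le1$, the bound \eqref{crude} is sufficient, once combined with a simple consequence of concavity.

\begin{theorem}\label{small}
Let $0<\alpha\le1$. Then, for $d$ large enough,
\[
|N_d(\alpha)-1|\le e^{-d/5}.
\]
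\end{theorem}

\begin{proof}
We have $n\le1$, $\E X(0)=(\alpha/e)^{d/2}\le e^{-d/2}$ and $\E\Phi(0)\le e^{-d/2+O(\sqrt d)}$.

Call a source $\tau_j$ isolated if $\sum_{i\ne j}\varphi(|\tau_j-\tau_i|)\le e^{-d/4}$. By Mecke's formula and Markov's inequality, isolated sources have intensity at least $\lambda(1-e^{-d/5})$. Within distance $1/10$ of such a source, $A\ge\Id/2$, so there is a local maximum within distance $4e^{-d/4}$ of it. Two isolated sources are at distance more than $1$. This gives the lower bound.

For the upper bound, call the radii regular if $\sum_{i\ge2}\varphi(r_i)\le w_1/100$. Suppose that the radii seen from a local maximum are regular. Since $G=0$, we have $r_1\le1/100$. Moreover, $X$ is strictly concave within distance $1/10$ of the nearest source. So there is at most one such maximum per source. Being irregular is an open condition. In addition, $\Lambda^+=0$ unless $c_1<X(0)$, because $\theta_1^\top A\theta_1\le X(0)-c_1$. Let $E$ be the event that the radii are irregular, $c_1<X(0)$ and $Y\le e^{C_0d}$. Proposition \ref{KR}, Lemma \ref{rough} and \eqref{crude} give
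\begin{equation}\label{smallup}
N_d(\alpha)\le1+e^{-d^2}+C^d\,\E(V^d;E),\qquad\mbox{where }V=\sqrt d\,T_+/s .
\end{equation}
Fix $\eps\in(0,1/2)$. We have $V\le V_1+V_2$, where $V_1$ and $V_2$ are the contributions to $\sqrt d\,T/s$ of the sources with $u_i<1-\eps$ and $1-\eps\le u_i<1$, respectively.

By the Cauchy--Schwarz inequality, $V_2^2\le2\eps D$, with $D=\sum_i(1-u_i)_+$. Since $1-u\le-\log u$, the exponential formula gives $\E e^{dD/4}\le e^{2n}\le e^2$. As $D^{d/2}\le e^{dD/4}$, we get
\begin{equation}\label{V2}
\E(V_2^d)\le e^2(2\eps)^{d/2}.
\end{equation}

Let $k$ be the number of sources with $u_i<1-\eps$. It is a Poisson variable with mean at most $(1-\eps)^{d/2}$, so that $\E((k+1)^{2d})\le C_\eps^d$. On $E$ we have $V_1\le k\sqrt d\min(1/r_1,e^{C_0d})$. Moreover,
\begin{equation}\label{logint}
\lambda d^{d/2}\int_{|\tau|<\sqrt d}\min(1/|\tau|,e^{C_0d})^d\,d\tau\le Cd^2n .
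\end{equation}
We apply Mecke's formula to the nearest source, and then the Cauchy--Schwarz inequality. This gives
\[
\E(V_1^d;E)\le C_\eps^d\sup_{r^2<(1-\eps)d}\Prob(E_r)^{1/2},
\]
where, with $w=e^{-r^2/2}$,
\[
E_r=\Bigl\{\Phi(0)>w/100,\ \ \sum_{r_i\ge r}w_i/w>r^2-1\Bigr\}.
\]
If $r^2\ge\sqrt d$, we use the second condition. Since $\E X(0)/w\le e^{-\eps d/2}$, inequality \eqref{chernoff} with $\xi=\eps d/2$ gives $\Prob(E_r)\le\exp(1-\eps d(\sqrt d-1)/2)$. If $r^2<\sqrt d$, we use the first condition. The probability that some $r_i^2$ is less than $d^{3/4}$ is at most $d^{-d/8}$. The other terms of $\Phi(0)$ are each at most $\exp(-d^{3/4}/3)$. By \eqref{chernoff} with $\xi=1$, their sum exceeds $e^{-\sqrt d/2}/100$ with probability at most $e^{-d^2}$. In all cases $\Prob(E_r)\le2d^{-d/8}$ for $d$ large.

Together with \eqref{V2}, for $\eps$ small enough, this shows that the last term of \eqref{smallup} is at most $e^{-d}$ for $d$ large.
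\end{proof}

\section{Large widths and Gaussian field}\label{secLarge}

\subsection{The variational formula}

For $1<\gamma\le2$, we define a measure on $[0,\infty)$ by
\[
\pi_\gamma(dy)=y^{1-\gamma}\,dy\quad\mbox{if }\gamma<2,\qquad\pi_2=\delta_0 .
\]
For $0\le y<1$, $u>0$ and real parameters $p,\mu,\nu$, let $F=f_0+\mu f_1-\nu f_2$, where
\[
f_0(y,u)=L(y)-\frac{py^2}{2u},\qquad f_1(y,u)=y\Bigl(\frac1u-1\Bigr)-\frac{y^2}{1-y},\qquad f_2(y,u)=\frac{y^2}{(1-y)^2}.
\]
The function $f_0$ comes from the conclusion of Proposition \ref{lowerdet}, while $\mu$ and $\nu$ are Lagrange multipliers for its assumptions. For $0\le\delta<1/2$, we set
\begin{align*}
H_\delta(p,\mu,\nu)&=\int\frac{e^{F(y,1/\gamma)}\ind_{y<1-\delta}-1-\mu(\gamma-1)y}{y^2}\,\pi_\gamma(dy),\\
\Psi_\delta(p,q,\mu,\nu)&=1+\tfrac12\log p-(1+2\delta)\mu+\nu+qH_\delta(p,\mu,\nu),
\end{align*}
where $H_0$ may equal $+\infty$. Finally,
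\begin{equation}\label{Theta}
\Theta(\gamma)=\sup_{p,q>0}\ \inf_{\mu,\nu\ge0}\ \Psi_0(p,q,\mu,\nu).
\end{equation}
The infimum may be restricted to $\nu>0$, because $H_0$ is nonincreasing in $\nu$. We can now state the main result.

\begin{theorem}\label{large}
The function $\Theta$ is finite and continuous on $(1,2]$. For every $\alpha_0>1$, as $d\to\infty$,
\[
N_d(\alpha)=\Bigl(\frac d\alpha\Bigr)^{d/2}\exp\bigl(d\,\Theta(\min(\alpha,2))+o(d)\bigr),\qquad\mbox{uniformly in }\alpha\ge\alpha_0 .
\]
\end{theorem}

The proof occupies Sections \ref{secScal} to \ref{secUp}. We first collect the properties of the variational problem.

\begin{proposition}\label{varprop}
\begin{enumerate}
\item[1.] We have $\Theta(2)=-1-\frac12\log2$, and for $\gamma=2$ the supremum in \eqref{Theta} may be restricted to $q<1$.
\item[2.] For $1<\gamma<2$,
\[
-\infty<\Theta(\gamma)\le\log\frac{\gamma-1}{\sqrt\gamma}-\frac1{\gamma-1}<\Theta(2).
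\]
\item[3.] Let $p,q>0$, with $q<1$ if $\gamma=2$. For $\delta>0$, the function $\Psi_\delta$ attains its minimum over $\mu,\nu\ge0$. As $\delta\downarrow0$, this minimum increases to $\inf_{\mu,\nu\ge0}\Psi_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\gamma=2$ we have $H_\delta=\mu^2/2+1/2-p-\mu-\nu$. The infimum of $\Psi_0$ is $-\infty$ if $q>1$. If $q\le1$, it is attained at $\nu=0$, $\mu=1+1/q$, and equals $\frac12\log p-qp-1/(2q)$. The maximum in $p$ is $-\frac12\log(2q)-\frac12-1/(2q)$, which increases on $(0,1]$. This proves the first point.

For the third point, let us check that $\Psi_\delta\to\infty$ as $\mu+\nu\to\infty$. This is clear for $\gamma=2$ and $q<1$. For $\gamma<2$, we bound $e^F\ind_{y<1-\delta}$ from below by $1+F$ on $(0,\eps]$, by $kF+k-k\log k$ on $(\eps,2\eps]$ and by $0$ elsewhere. This bounds $H_\delta$ from below by an affine function of $(\mu,\nu)$. The coefficient of $\nu$ is $O(k\eps^{2-\gamma})$, and that of $\mu$ is
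\[
\bigl((k-1)(1-2^{1-\gamma})-2^{1-\gamma}\bigr)\eps^{1-\gamma}+O(k\eps^{2-\gamma}).
\]
Taking $k$ large and then $\eps$ small proves the claim. So the sublevel sets of $\Psi_\delta$ are compact. Since $\Psi_\delta\uparrow\Psi_0$, they are nested, and the third point follows. It implies that $\Theta(\gamma)>-\infty$.

For the upper bound in the second point, take $\nu=0$ and $\mu=\beta/(\gamma-1)$, with $\beta=1+\sqrt{\gamma p}$. Since $\mu\ge1$, the Taylor coefficients of $F(\cdot,1/\gamma)$ of order at least three are negative. Since $\mu\ge\beta$, we have $\beta^2\le\gamma p+2\mu-1$. Thus
\[
F(y,1/\gamma)\le\beta y-\beta^2y^2/2\le\log(1+\beta y),
\]
and $H_0\le0$. It remains to maximize $1+\frac12\log p-\mu$, and the maximum is at $\sqrt{\gamma p}=\gamma-1$. The resulting bound is strictly increasing in $\gamma$, and equals $\Theta(2)$ at $\gamma=2$.
\end{proof}

For $\alpha\ge2$ and $\sigma=1$, Theorem \ref{large} reads $\rho=(d/(4\pi e^3))^{d/2}e^{o(d)}$. This is the value given by Rice's formula for the Gaussian field with covariance $e^{-|t|^2/4}$, which is the high-intensity limit of $X$. Indeed, for that field, the classical computation \cite{Fyodorov,BrayDean} gives $(d/4\pi)^{d/2}$ times an exponential of rate
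\[
\max_{x\ge2}\Bigl(-\frac{x^2}2+\frac1{2\pi}\int_{-2}^2\log(x-y)\sqrt{4-y^2}\,dy\Bigr)=-\frac32 .
\]
By Proposition \ref{varprop}, this value is exponentially too large when $1<\alpha<2$, and $\Theta(\alpha)\to-\infty$ as $\alpha\downarrow1$.

\subsection{Scaling properties of the weights}\label{secScal}

We will prove the asymptotics of Theorem \ref{large} along an arbitrary sequence $\alpha=\alpha_d$ that converges to some $\alpha_\infty\in(1,\infty]$, with exponent $\Theta(\gamma)$, where $\gamma=\min(\alpha_\infty,2)$. Convergence along all such sequences implies both the continuity of $\Theta$ and the uniformity.

We choose a scale $\ell=\ell_d$, and we set $x_i=w_i/\ell$, in such a way that
\[
\E\,\#\{i:x_i>1\}=d/\gamma\quad\mbox{if }\gamma<2,\qquad\E\sum_i\min(x_i^2,x_i)=d\quad\mbox{if }\gamma=2.
\]

\begin{lemma}\label{scaling}
We have $\ell\ge e^{-d/2}$. Let $\phi_d$ be functions with $|\phi_d(x,u)|\le C(1+u)^2$. Assume that, for $\pi_\gamma$-almost every $x\ge0$, $\phi_d(x_d,u_d)\to\phi(x)$ whenever $(x_d,u_d)\to(x,1/\gamma)$. Then
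\[
\frac1d\,\E\sum_i\min(x_i^2,x_i)\,\phi_d(x_i,u_i)\longrightarrow\int\phi(x)\min(1,1/x)\,\pi_\gamma(dx).
\]
\end{lemma}

\begin{proof}
Let $v_0=-\log\ell$. The points $r_i^2/2$ have an intensity proportional to $v^{d/2-1}dv$, and a point $v$ corresponds to $x=e^{v_0-v}$ and $u=2v/d$.

If $\gamma<2$, then $n(2v_0/d)^{d/2}=d/\gamma$, so $2v_0/d\to1/\gamma$. The intensity at $v_0+t$, divided by $d$, equals $\frac d{2\gamma v_0}(1+t/v_0)^{d/2-1}$. It converges to $e^{\gamma t}$, and is at most $Ce^{\gamma_dt}$ with $\gamma_d=(d/2-1)/v_0\to\gamma\in(1,2)$. The result follows by dominated convergence.

If $\gamma=2$, then $\E\,\#\{i:x_i>1\}\le d$, which gives $v_0\le d/4+o(d)$. Let $f$ be the probability density on $(0,\infty)$ proportional to $v^{d/2-1}\min(x^2,x)$. Its logarithmic derivative is at least $1-o(1)$ on $\{v<v_0\}$, and at least $-o(1)$ on $\{v<v_0+K\}$ for every fixed $K$. Hence the mass of $\{v<v_0+K\}$ is at most $(K+2)f(v_0+K)$. Also $f(v_0+K)\to0$, since $f$ hardly decreases on arbitrarily long intervals to the right of this point. So $x\to0$ in probability under $f$. On $\{v>v_0\}$, $f$ is proportional to the Gamma density $v^{d/2-1}e^{-2v}$, which gives this set a mass $e^{-o(d)}$. By the exponential concentration of the Gamma law at $d/4$, we get $u\to1/2$ under $f$, with all moments. This concludes the proof.
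\end{proof}

Sources very close to the origin need a separate treatment. Let $u_*=e^{-4}$. If $\alpha_\infty<10$, we call a source \textit{exceptional} when $u_i<u_*$. The mean number of such sources is at most $(10u_*)^{d/2}\le2^{-d}$. If $\alpha_\infty\ge10$, no source is exceptional. In that case $\E\sum_iw_i^2=(\alpha/2e)^{d/2}\ge d$, so that $\ell\ge1$ and all $x_i\le1$. The other sources are called \textit{ordinary}, and $\sum'$ denotes a sum over them.

Given $\zeta>0$ and $\delta\ge0$, we set
\[
y_i=\zeta x_iu_i=\frac{\zeta}{d\ell}\,c_i,\qquad I=\{i\mbox{ ordinary}:\ y_i<1-\delta\},\qquad D_j=\sum_{i\in I}f_j(y_i,u_i),\quad j=0,1,2.
\]
By the definition of ordinary sources,
\begin{equation}\label{bounded}
\forall i\in I\qquad\zeta x_i\le\max(\zeta,1/u_*).
\end{equation}

\begin{lemma}\label{laplace}
Let $\zeta_d\to\zeta\ge0$, $p_d\to p$ and $q=(\zeta/\gamma)^\gamma$. Fix $\mu,\nu\in\R$ and $\delta\ge0$, with $\nu>0$ if $\delta=0$. Then, for the parameters $\zeta_d$ and $p_d$,
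\[
\frac1d\,\E\sum_i\bigl(e^{F(y_i,u_i)}\ind_{i\in I}-1\bigr)\longrightarrow qH_\delta(p,\mu,\nu).
\]
\end{lemma}

\begin{proof}
Since $\E T=0$, we may subtract $\mu\zeta_dx_i(1-u_i)=\mu y_i(1/u_i-1)$ from each term. The term of an exceptional source is then at most $C(1+\min(x_i^2,x_i))$ in absolute value. These terms contribute $o(d)$, by Lemma \ref{scaling}. For $i\in I$, the function $F$ is bounded above, by \eqref{bounded} and the assumption on $\nu$. With $e_i=\zeta_dx_i(1+u_i)$, the term of an ordinary source is therefore at most $C\min(e_i^2,e_i)$ in absolute value. This settles the case $\zeta=0$. If $\zeta>0$, we divide the term by $\min(x_i^2,x_i)$ and apply Lemma \ref{scaling}. The change of variables $y=\zeta x/\gamma$ produces the factor $q$.
\end{proof}

\subsection{Lower bound}

Fix $p,q,\delta>0$, with $q<1$ if $\gamma=2$, and let $\zeta=\gamma q^{1/\gamma}$. Let $(\mu,\nu)$ minimize $\Psi_\delta$ over $\mu,\nu\ge0$. The first-order conditions are
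\begin{equation}\label{KKT}
q\,\partial_\mu H_\delta\ge1+2\delta,\qquad-q\,\partial_\nu H_\delta\le1,
\end{equation}
with equality in the first if $\mu>0$, and in the second if $\nu>0$.

Let $\widetilde\Prob$ be the law of the Poisson process whose intensity is multiplied by $e^F\ind_{I}$. By Lemma \ref{laplace},
\[
\frac{d\widetilde\Prob}{d\Prob}=\ind_{\{\text{all sources are in }I\}}\exp\bigl(D_0+\mu D_1-\nu D_2-dqH_\delta+o(d)\bigr).
\]
That lemma holds for all values of $(p,\mu,\nu)$, and $H_\delta$ is differentiable. By Chernoff's bound, it follows that, in $\widetilde\Prob$-probability,
\[
\frac{D_1}d\to q\,\partial_\mu H_\delta,\qquad\frac{D_2}d\to-q\,\partial_\nu H_\delta,\qquad m:=\frac1d\sum_i\frac{y_i^2}{u_i}\to-2q\,\partial_pH_\delta>0 .
\]
Choose events $E_d$, with $\widetilde\Prob(E_d)\to1$, on which all sources are in $I$ and these convergences are uniform.

Multiply the weights by $\zeta/(d\ell)$. Then $c_i=y_i$, $s^2=m$ and $T=d^{-1}\sum_iy_i(1/u_i-1)$. Moreover, $b_i^2=y_i\zeta x_i/d\le C/d$ by \eqref{bounded}. In view of \eqref{KKT}, Proposition \ref{lowerdet} applies to every sequence of configurations in $E_d$, and hence uniformly. Since $1/m\ge pe^{1-pm}$, it gives
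\[
\Lambda^-\ge\Bigl(\frac{dep}{2\pi}\Bigr)^{d/2}e^{D_0-o(d)}\qquad\mbox{on }E_d .
\]
By the equality cases in \eqref{KKT}, $\mu D_1-\nu D_2=d((1+2\delta)\mu-\nu)+o(d)$ on $E_d$. Proposition \ref{KR} then yields
\[
\rho\ge\E(\Lambda^-;E_d)\ge\Bigl(\frac d{2\pi e}\Bigr)^{d/2}\exp\bigl(d\,\Psi_\delta(p,q,\mu,\nu)-o(d)\bigr).
\]
Note that $(d/2\pi e)^{d/2}=\lambda(d/\alpha)^{d/2}$. We let $\delta\downarrow0$ and take the supremum over $p$ and $q$, using Proposition \ref{varprop}. This proves the lower bound in Theorem \ref{large}.

\subsection{Upper bound}\label{secUp}

We begin by restricting the radii. Let $h^2=ne^{-d}$ and
\[
S^2=\sump_iw_i^2,\qquad Z=\frac1{\sqrt d\,S}\Bigl(\sump_iw_i(1-u_i)\Bigr)_+,\qquad U=\frac1s\sum_{i\text{ exceptional}}w_i .
\]
Let $E_0$ be the event on which the following three conditions hold:
\begin{itemize}
\item at least $n/2$ sources satisfy $1-2/d\le u_i\le1$;
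\item $\sum_{u_i>1}w_i^2u_i^3\le6h^2$;
\item if $\alpha_\infty\ge10$, at most $h^2$ sources satisfy $u_i<u_*$.
\end{itemize}
On $E_0$, the sources with $u_*\le u_i\le1$ contribute at least $h^2/2$ to $S^2$, and the other ordinary sources contribute at most $7h^2$. Hence, on $E_0$,
\begin{equation}\label{onE0}
Y\le e^d,\qquad S^2\ge h^2/2,\qquad s\ge c\sqrt d\,S,\qquad\sump_iw_i^2(1+u_i)^3\le CS^2 .
\end{equation}
We say that the radii are \textit{$K$-admissible} if $E_0$ holds and
\[
U\le d^{-1/4},\qquad1/K\le Z\le K,\qquad s\le K\sqrt d\,S,\qquad\ell\sqrt d/K\le S\le\ell e^{d^2}.
\]
The following lemma, proved in the Appendix, shows that the other radii do not matter.

\begin{lemma}\label{apriori}
For every $\eps>0$, there exists $K$ such that, for $d$ large enough,
\[
\E(\Lambda^+;\ \mbox{the radii are not $K$-admissible})\le(\eps d)^{d/2}.
\]
\end{lemma}

For admissible radii we have a converse to Proposition \ref{lowerdet}.

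\begin{proposition}\label{upperdet}
For every $K\ge1$ there exists $C_K$ with the following property. Let $\delta>0$ be small enough and $d\ge d_0(K,\delta)$. For all $K$-admissible radii, either $\Lambda^+\le e^{-d^{3/2}}$, or there exist
\begin{equation}\label{grid}
\zeta\in e^{\Z/d}\cap[e^{-2d^2},C_K]\qquad\mbox{and}\qquad p\in(\Z/d)\cap[1/C_K,C_K]
\end{equation}
such that the number $D_3$ of ordinary sources outside $I$ and the sums $D_0,D_1,D_2$ satisfy
\begin{gather}
D_1\ge(1-C_K\delta)d,\qquad D_2\le(1+\delta)d,\qquad D_3\le C_K\delta^2d,\label{constraints}\\
\Lambda^+\le\Bigl(\frac{dep}{2\pi}\Bigr)^{d/2}\exp(D_0+C_K\delta d).\label{valueup}
\end{gather}
\end{proposition}

\begin{proof}
It is enough to show that every sequence of admissible radii, with $d\to\infty$, has a subsequence along which the conclusion eventually holds. The constants $C$ and $C_K$ below depend neither on the sequence nor on $\delta$.

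We divide the weights by $\sqrt d\,S$. By \eqref{onE0}, we then have $c\le s\le K$ and $\sum'c_i^2\le Cd$. By Lemma \ref{density}, the density of $G$ is at most $(Cd)^{d/2}$. Also, for any set $O$ of ordinary sources,
\begin{equation}\label{few}
\sum_{i\in O}w_i(1+u_i)\le C\sqrt{\#O/d}.
\end{equation}
Let $J$ be the set of ordinary sources with $c_i\le1/\delta$. Define $W_J$ and $s_J$ by restricting the sums to $J$. At most $C\delta^2d$ ordinary sources lie outside $J$, and the exceptional sources have total weight $Us=o(1)$. In \eqref{GA}, we drop the terms $-c_i\theta_i\theta_i^\top$ with $i\notin J$. Along a subsequence on which $Z$ converges, \eqref{few} gives
\begin{equation}\label{Aup}
A\le(t-\delta)\Id-W_J,\qquad\mbox{where }t=\lim Z+C\delta\in[1/K,K+1].
\end{equation}
We may assume that $s_J$ converges, and that $d^{-1}\sum_Jc_i^2\delta_{c_i}$ converges to a measure $\kappa$. We claim that either $\Lambda^+\le e^{-d^{3/2}}$, or there is $z>0$ satisfying \eqref{Rtrans}, with $zv<1$ on $\operatorname{supp}\kappa$, such that
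\begin{equation}\label{claim}
\Lambda^+\le\Bigl(\frac d{2\pi m}\Bigr)^{d/2}\exp\Bigl(d\int\frac{L(zv)}{v^2}\,\kappa(dv)+2\delta d\Bigr),\qquad m=\max(z^2s_J^2,1/C_K).
\end{equation}

Suppose first that $s_J\to0$. By the Cauchy--Schwarz inequality and \eqref{onE0}, $d^{-1}\sum_Jc_i^2\le Cs_J$, so $\kappa=0$. Since $\tr W_J=0$, we have $\detp A\le t^d$. Thus $\Lambda^+\le(Cd)^{d/2}t^d$, and the claim holds with $z=1/t$.

Suppose now that $\lim s_J>0$. For $i\in J$ we have $b_i^2=c_iw_i$ and $dw_i\le1/(\delta u_*)$. This is clear if $u_i\ge u_*$. Otherwise $\alpha_\infty\ge10$, and it follows from $S\ge h/\sqrt2\ge\sqrt d$. So $(b_i/s_J)_{i\in J}$ and $(c_i)_{i\in J}$ satisfy \eqref{A}, and we pass to a subsequence as in Lemma \ref{bulk}. We apply \eqref{clup} conditionally on the directions outside $J$. This has two consequences. First, the density of $G$ is at most $(d/2\pi s_J^2)^{d/2}e^{o(d)}$. Second, by \eqref{bulkconc} and $\detp A\le t^d$, any fixed deviation of $d^{-1}\tr f(W_J)$ from $\int f\,d\omega$, with $f$ Lipschitz, contributes at most $e^{-d^{3/2}}$ to $\Lambda^+$.

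If $\omega$ charges $(t-\delta,\infty)$, we take $f(x)=(x-t+\delta)_+$. By \eqref{Aup}, $A>0$ forces $\tr f(W_J)=0$, so that $\Lambda^+\le e^{-d^{3/2}}$. Otherwise we take $z=z(t)$ and $f(x)=\log\max(t-x,\delta)$. By \eqref{Aup}, $\detp A\le\exp\tr f(W_J)$. Formula \eqref{logpot} and our two bounds on the density of $G$ then give \eqref{claim}, because $1/t\le z\le2/t$ by \eqref{Rtrans}. The claim is proved.

Now let $\zeta$ be the point of $e^{\Z/d}$ closest to $z\sqrt d\,\ell/S$, and let $p$ be the point of $\Z/d$ closest to $1/m$. By admissibility, they satisfy \eqref{grid}, and $y_i=z_dc_i$ with $z_d\to z$. For $\delta$ small we have $I\subset J$. We use weak convergence together with \eqref{Rtrans}. First, $\limsup D_2/d\le1$ and
\[
\limsup\frac{D_3}d\le C\delta^2+\int_{zv\ge1-\delta}\frac{\kappa(dv)}{v^2}\le C\delta^2+\frac{\delta^2}{(1-\delta)^2}.
\]
Next, by \eqref{few},
\[
\frac1d\sum_Iy_i\Bigl(\frac1{u_i}-1\Bigr)=z_d\sum_Iw_i(1-u_i)\ge zt-C_K\delta,\qquad\limsup\frac1d\sum_I\frac{y_i^2}{1-y_i}\le zt-1 .
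\]
This proves \eqref{constraints}. Finally, $L(y)\le\delta y^2/(1-y)^2$ for $y\ge1-\delta$, so that
\[
\int\frac{L(zv)}{v^2}\,\kappa(dv)\le\liminf\frac1d\sum_IL(y_i)+\delta .
\]
Since $1/m=(1+o(1))pe^{1-pm}$ and $m\ge d^{-1}\sum_Iy_i^2/u_i-o(1)$, inequality \eqref{valueup} follows from \eqref{claim}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{large}]
Fix $K$, and apply Proposition \ref{upperdet} with $\delta=\delta_d$ tending to $0$ slowly enough. There are polynomially many pairs \eqref{grid}. So there are deterministic pairs $(\zeta_d,p_d)$ such that
\[
\E(\Lambda^+;\,K\mbox{-admissible})\le e^{-d^{3/2}}+\Bigl(\frac{dep_d}{2\pi}\Bigr)^{d/2}e^{o(d)}\,\E\bigl(e^{D_0};\ \eqref{constraints}\mbox{ holds}\bigr).
\]
Passing to a subsequence, we may assume that $\zeta_d\to\zeta\ge0$ and $p_d\to p>0$. Let $q=(\zeta/\gamma)^\gamma$. For any $\mu\ge0$ and $\nu>0$, the last expectation is at most
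\[
e^{(\nu-\mu)d+o(d)}\,\E\exp(D_0+\mu D_1-\nu D_2-D_3/\delta_d).
\]
By the exponential formula, the logarithm of this new expectation is at most
\[
\E\sum_i\bigl(e^{F(y_i,u_i)}\ind_{i\text{ ordinary},\,y_i<1}-1\bigr)+2^{-d}+e^{-1/\delta_d}\,\E\,\#\{i:y_i>1/2\}.
\]
The last term is $o(d)$ by Lemma \ref{scaling}, and the first one is $dqH_0+o(d)$ by Lemma \ref{laplace}. Therefore
\[
\E(\Lambda^+;\,K\mbox{-admissible})\le e^{-d^{3/2}}+\Bigl(\frac d{2\pi e}\Bigr)^{d/2}\exp\bigl(d\,\Psi_0(p,q,\mu,\nu)+o(d)\bigr).
\]
The infimum of $\Psi_0$ over $(\mu,\nu)$ is at most $\Theta(\gamma)$ if $q>0$, and is $-\infty$ if $q=0$. Since $\Theta(\gamma)>-\infty$, Lemma \ref{apriori} with $\eps$ small and Proposition \ref{KR} complete the proof.
\end{proof}

\subsection{Heat equation and local maxima}

Let us fix $\lambda$ and let the time $\sigma^2$ increase. The two theorems show that the number of local maxima first stays nearly constant and then explodes. It falls back below the number of sources only at a time about $d/(2e^2)$ times larger.

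\begin{corollary}
Let $0<\eps<1$.
\begin{enumerate}
\item[1.] As $d\to\infty$, $N_d(\alpha)\to\infty$ uniformly for $1+\eps\le\alpha\le(1-\eps)d/(2e^2)$, and $N_d(\alpha)\to0$ uniformly for $\alpha\ge(1+\eps)d/(2e^2)$.
\item[2.] For all $d$ large enough and all $\lambda>0$, the function $\sigma\mapsto\rho_d(\lambda,\sigma)$ is not monotone.
\item[3.] Let $M_k$ be the number of modes of the Gaussian kernel density estimator of width $\sigma$ built on $k$ independent uniform points in a cube of volume $k/\lambda$. For fixed $\alpha>1$ and $d$ large,
\[
\liminf_{k\to\infty}\frac{\E M_k}k\ge N_d(\alpha)=d^{d/2}e^{O(d)}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
The first point follows from Theorem \ref{large} and the value of $\Theta(2)$. For the second, compare $\alpha=1$, $\alpha=2$ and $\alpha=d$, using also Theorem \ref{small}. For the third, fix $d$ and consider a unit cube whose distance to the boundary tends to infinity. On this cube, the sum of the $k$ kernels converges in law to $X$ in the $\mathcal C^2$ topology. The number of nondegenerate local maxima in an open cube is lower semicontinuous for this topology. We conclude by Fatou's lemma, summing over the unit cubes.
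\end{proof}

These results are asymptotic in $d$. They do not identify the smallest dimension in which the monotonicity of \cite{BD} fails.

\appendix
\section*{Appendix}
\setcounter{section}{1}

\subsection{Proof of Lemma \ref{bulk}}

Since $d^{-1}\E\tr W^2\le d^{-1}\sum_ic_i^2\le C$, we can extract a subsequence along which $\kappa$ exists and $d^{-1}\E\tr f(W)\to\int f\,d\omega$ for all Lipschitz $f$. By Lidskii's inequality,
\[
|\tr f(W(\theta))-\tr f(W(\theta'))|\le2\operatorname{Lip}(f)\sum_ic_i|\theta_i-\theta_i'|.
\]
So $d^{-1}\tr f(W)$ is $C/\sqrt d$-Lipschitz. As $\sum_i|\theta_i^\eta-\theta_i|^2\le C$, the bound \eqref{bulkconc} follows from \eqref{conc}.

Let $\xi$ be a complex number with a large imaginary part. Set $R=(\xi\,\Id-W)^{-1}$, $R_i=(\xi\,\Id-W+c_i\theta_i\theta_i^\top)^{-1}$ and $\psi_i=\theta_i^\top R_i\theta_i$. Then $|c_i\psi_i|\le1/2$, and the rank-one formula gives
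\[
\theta_i^\top R\theta_i=\psi_i+\frac{c_i\psi_i^2}{1-c_i\psi_i},\qquad\tr R=\tr R_i+O(c_i).
\]
The matrix $R_i$ is independent of $\theta_i$. Hence $\E\psi_i=\E\tr R_i/d$ and $\E|\psi_i-\tr R_i/d|^2\le C/d$. In particular, $\psi_i$ converges to $z(\xi)=\int(\xi-x)^{-1}\omega(dx)$ in probability, uniformly in $i$. Taking the trace in $\xi R-\Id=WR$, we get
\[
\frac\xi d\,\E\tr R-1=\frac1d\sum_ic_i\,\E\Bigl(\theta_i^\top R\theta_i-\frac{\tr R}d\Bigr)=\frac1d\sum_ic_i^2\Bigl(\E\frac{\psi_i^2}{1-c_i\psi_i}+O(1/d)\Bigr).
\]
In the limit, with $z=z(\xi)$,
\begin{equation}\label{fixedpt}
\xi=\frac1z+\int\frac z{1-zv}\,\kappa(dv).
\end{equation}
This identity extends to the upper half-plane by analyticity. Taking imaginary parts gives $\int|1/z-v|^{-2}\kappa(dv)\le1$.

Let $t>\sup\operatorname{supp}\omega$. As $t'$ runs over $[t,\infty)$, $1/z(t')$ runs over $[1/z(t),\infty)$. By Fatou's lemma, $\int(x-v)^{-2}\kappa(dv)\le1$ for all $x$ in this half-line. Thus $\kappa([x-\eps,x+\eps])\le\eps^2$ for all such $x$ and all $\eps>0$, which forces $\kappa([1/z(t),\infty))=0$. Applying this to a slightly smaller $t$ shows that $z(t)v<1$ on $\operatorname{supp}\kappa$. Now \eqref{Rtrans} follows by letting $\xi\to t$.

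Finally, by \eqref{fixedpt}, the expression
\[
tz-1-\log z+\int\frac{\log(1-zv)+zv}{v^2}\,\kappa(dv)
\]
is stationary in $z$ at $z=z(t)$. Its value at $z(t)$ therefore has derivative $z(t)$ in $t$, as does $\int\log(t-x)\,\omega(dx)$. Both quantities are $\log t+o(1)$ as $t\to\infty$, so they are equal. Substituting the value of $tz-1$ from \eqref{Rtrans} gives \eqref{logpot}. \qed

\subsection{Proof of Lemma \ref{edge}}

Let $\tilde c_i=c_i/(1-2a_i)^2$, which is at most $1-\delta/2$ for $d$ large. Then $\sum_i(\tilde c_i-c_i)\le C\sum_ia_ic_i=O(\sqrt d)$. With $\eta_1=\sum_i\tilde c_ia_i\theta_i$, we have
\begin{equation}\label{expand}
\sum_ic_i\theta_i^\eta(\theta_i^\eta)^\top\le\sum_i\tilde c_i\theta_i\theta_i^\top-\eta\eta_1^\top-\eta_1\eta^\top+\Bigl(\sum_i\tilde c_ia_i^2\Bigr)\eta\eta^\top .
\end{equation}
Let $g_i=|g_i|\theta_i$ be independent centered Gaussian vectors with covariance $\Id/d$. On the right-hand side, we replace $\theta_i$ by $g_i$ (also in $\eta_1$), and $\eta$ by $\sum_ia_ig_i$. The error tends to $0$ in probability, in operator norm, uniformly in $\eta\in\mathcal N$. For the last three terms, this follows from $\E|\eta_1|^2\le1$ and $\E(|g_i|-1)^2=O(1/d)$. For the first term, the variables $e_i=\tilde c_i(|g_i|^2-1)$ are centered and independent of the directions, so that
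\[
\E\tr\Bigl(\sum_ie_i\theta_i\theta_i^\top\Bigr)^4\le\sum_i\E e_i^4+\frac3d\Bigl(\sum_i\E e_i^2\Bigr)^2=O(1/d).
\]
The new matrix has norm $\|\mathcal G\Pi D^{1/2}\|^2$, where $\mathcal G$ has columns $g_i$, $D=\operatorname{diag}(\tilde c_i)$, and $\Pi$ is the orthogonal projection with kernel $\R a$. The matrix $\mathcal G(\Id-\Pi)$ has a symmetric law and is independent of $\mathcal G\Pi$. Hence
\[
\Prob(\|\mathcal G\Pi D^{1/2}\|>r)\le2\,\Prob(\|\mathcal GD^{1/2}\|>r).
\]

We now use the Gaussian comparison argument of Chevet and Gordon (see \cite{Gordon}). Let $g$ be an independent copy of $g_1$, and let $\xi_0,\xi_1,\ldots$ be independent centered Gaussian variables of variance $1/d$. For unit vectors $x$ and $y$, and $v=D^{1/2}y$, consider the processes
\[
x^\top\mathcal Gv+|v|\xi_0\qquad\mbox{and}\qquad|v|\,g\cdot x+\sum_{i\ge1}\xi_iv_i .
\]
They have the same variances, and their covariances differ by $(1-x\cdot x')(|v||v'|-v\cdot v')/d\ge0$. By Slepian's lemma, $\Prob(\|\mathcal GD^{1/2}\|>r)\le2\,\Prob(M>r)$, where $M$ is the supremum of the second process. Since $|v|^2+\sum_i(1-\tilde c_i)y_i^2=1$, the Cauchy--Schwarz inequality gives
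\[
M^2\le|g|^2+\sum_i\frac{\tilde c_i\,\xi_i^2}{1-\tilde c_i}.
\]
The right-hand side has mean $1+d^{-1}\sum_ic_i/(1-c_i)+o(1)$ and variance $O(1/d)$. Subtracting $d^{-1}\sum_ic_i\,\Id$ from both sides of \eqref{expand} gives the result. \qed

\subsection{Proof of Lemma \ref{apriori}}

We first discard the complement of $E_0$. The mean number of sources with $1-2/d\le u_i\le1$ is at least $(1-1/e)n$. For $u_i>1$ we have $e^dw_i^2u_i^3\le1$, and
\begin{equation}\label{far}
\E\sum_{u_i>1}w_i^2u_i^3=\frac{nd}2\int_1^\infty u^{d/2+2}e^{-du}\,du\le2h^2 .
\end{equation}
The mean number of sources with $u_i<u_*$ is $h^2e^{-d}$. If $\alpha_\infty\ge10$, then $n\ge3^d$, so that $h^2\ge n^c$. Chernoff bounds thus give $\Prob(E_0^c)\le\exp(-n^c)$. Since $n\ge e^{cd}$, Lemma \ref{rough} shows that $\E(\Lambda^+;E_0^c)\to0$.

On $E_0$, \eqref{crude} and \eqref{onE0} give
\begin{equation}\label{UZ}
\Lambda^+\le(Cd)^{d/2}\bigl(U+Z\sqrt d\,S/s\bigr)^d\le(Cd)^{d/2}(U+Z)^d .
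\end{equation}
Let $k$ be the number of exceptional sources. Its mean is at most $2^{-d}$, so $\E((k+1)^d)\le e$. On $E_0$ we have $U\le k\min(1/r_1,e^{d/2})$. Also $U=0$ unless $\alpha_\infty<10$, in which case $n\le C^d$. By Mecke's formula and the computation \eqref{logint},
\begin{equation}\label{Umom}
\E(U^d;E_0)\le(C/d)^{d/2}.
\end{equation}

To bound $Z$, we use the method of mixtures for self-normalized sums \cite{PKL}. Let $T'=\sum'w_i(1-u_i)$. By \eqref{meanT}, $\E T'\le0$. We have $e^{x-x^2/2}\le1+x$ for $x\ge0$, and $e^x\le1+x+x^2/2$ for $x\le0$. With \eqref{far}, the exponential formula gives
\[
\forall\xi>0\qquad\E\exp(\xi T'-\xi^2S^2/2-\xi^2h^2)\le1 .
\]
We integrate against $e^{-\xi^2h^2/2}\,d\xi$ on $(0,\infty)$. With $\bar S^2=S^2+3h^2$, we obtain
\[
\E\Bigl(\frac h{\bar S}\exp\frac{T'^2}{2\bar S^2};\ T'\ge0\Bigr)\le1 .
\]
Moreover $\E S^2\le(\alpha/2e)^{d/2}\le C^dh^2$, and $\bar S^2\le7S^2$ on $E_0$. By the Cauchy--Schwarz inequality,
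\begin{equation}\label{Zmom}
\E(e^{dZ^2/28};E_0)\le C^d,\qquad\mbox{and hence}\quad\E(Z^{2d};E_0)\le C^d .
\end{equation}
Combining \eqref{UZ}, \eqref{Umom} and \eqref{Zmom}, we get, for every event $E\subset E_0$,
\begin{equation}\label{UI}
\E(\Lambda^+;E)\le(Cd)^{d/2}\bigl(d^{-d/2}+\Prob(E)^{1/2}\bigr).
\end{equation}

We apply this to the intersections of $E_0$ with four events. By \eqref{Umom}, $\Prob(U>d^{-1/4},E_0)\le C^dd^{-d/4}$. By \eqref{Zmom}, $\Prob(Z>\sqrt K,E_0)\le C^de^{-dK/28}$. By Lemma \ref{scaling}, $x_i\le e^{d/2}$ and $\E S^2\le Cde^{d/2}\ell^2$, so $\Prob(S>\ell e^{d^2})\le e^{-d^2}$. By the same lemma and the exponential formula,
\[
\Prob(S<\ell\sqrt d/K)\le\exp\Bigl(d-\E\sump_i\bigl(1-e^{-K^2x_i^2}\bigr)\Bigr)=\exp\bigl(d-cK^\gamma d+o(d)\bigr).
\]
For $K$ large, \eqref{UI} shows that these four events contribute at most $(\eps d/2)^{d/2}$.

If $E_0$ holds, none of the four events occurs, and the radii are not admissible, then $Z<1/K$ or $s>K\sqrt d\,S$. In both cases the first inequality in \eqref{UZ} gives $\Lambda^+\le(Cd)^{d/2}(d^{-1/4}+C/\sqrt K)^d$. For $K$ large this is also at most $(\eps d/2)^{d/2}$, which ends the proof. \qed

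\end{document}
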